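# A sum rule and a coupling-independent ceiling for neutral top-pion production at $e^+e^-$ colliders

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the photon-fusion process $e^+e^-\to e^+e^-\Pi_t^0$ to all orders in the top-pion Yukawa coupling, at leading order in $1/N_c$. We show that the top-pion creates no new two-photon strength. At any spacelike photon virtualities, the strength it receives is removed from the $0^-$ wave of $\gamma^*\gamma^*\to t\bar t$. This holds for any number of pseudoscalars with arbitrary masses, couplings and widths. At lowest order in $\alpha_s$ it gives the optimal bound $\Gamma_{\gamma\gamma}/M^3\le 2(\pi^2-6)\alpha^2/(243\pi m_t^2)$ and a closed-form ceiling on the $e^+e^-$ cross section, derived without the equivalent-photon approximation. At the usual benchmark of topcolor-assisted technicolor, the lowest-order amplitude violates the bound for masses from 250 to 450 GeV. The violation is a factor of four at $M=2m_t$, where earlier work placed the largest rate. For any parameters, the pseudoscalar photon-fusion contribution to the $t\bar c$ signal is below 5.1 fb at $\sqrt s=800$ GeV and 9.5 fb at 1600 GeV.

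## I. Introduction

New dynamics that generates the top-quark mass usually brings a pseudoscalar with a large top coupling. A top loop couples this particle to two photons, so an $e^+e^-$ collider can produce it singly. The lowest-order rate grows as the square of the coupling. It is therefore most promising where lowest order is least reliable, and one should ask how large the rate can really be.

### A. The topcolor-assisted technicolor model

In topcolor-assisted technicolor (TC2) [2], a top condensate supplies most of $m_t$, and extended technicolor supplies a fraction $\varepsilon=0.03$–$0.1$. The neutral top-pion $\Pi_t^0$ has mass $M$ and couples as $ig\,\Pi_t^0\,\bar t\gamma_5t$, with

$$
g=(1-\varepsilon)\frac{m_t}{v_w}\sqrt{\frac{v_w^2}{v_t^2}-1},\qquad v_w=246\ \text{GeV}. \tag{1}
$$

Here $v_t$ is the top-pion decay constant. The top-pion also couples to $t\bar c$ and $b\bar b$ [3].

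For $v_t=60$ GeV the top-loop parameter is $N_cg^2/8\pi^2\simeq0.28$, and near the $t\bar t$ threshold it is further enhanced by an inverse velocity. These loops must be resummed.

LHC data strongly constrain the classic TC2 spectrum [4]. We use TC2 as a benchmark, but our bounds apply to any pseudoscalar that couples to photons through the top quark.

### B. Searches for the top-pion at $e^+e^-$ colliders

Wang, Yang and Li [1] computed $e^+e^-\to f\bar f\,\Pi_t^0$ at lowest order in $g$. For $f=e$ they found that $t$-channel fusion dominates and that the rate peaks at $M\simeq2m_t$. They proposed the $t\bar c$ decay as the signal below that mass and the $t\bar t$ decay above it. Other studies of photon fusion in TC2 use the same lowest-order vertex [5].

Several known results bear on what happens beyond this order.

- The wave-function renormalization of a particle is singular at an $S$-wave threshold [6].
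- Mixing a discrete state with a continuum redistributes transition strength [7].
- Djouadi and Ellis [8] recently treated a pseudoscalar near the threshold in $gg\to t\bar t$, with Coulomb resummation. They showed that unitarity fixes the destructive interference at the resonance.
- The closest work to ours is by Pauk, Pascalutsa and Vanderhaeghen [9]. They verified the real-photon helicity sum rule [10] for the bubble chain of scalar $\phi^4$ theory, where a bound state exactly compensates a change in the continuum.

In this paper we prove such a compensation for the top quark, with an arbitrary pseudoscalar sector and with both photons off shell. From it we derive an optimal bound on the two-photon width and a ceiling on the $e^+e^-$ cross section. Neither depends on the couplings, the widths or the compositeness scale. We are not aware of an earlier statement of either bound.

The derivation is in Sec. II, and Sec. III applies it to TC2.

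## II. Cross section of the photon-fusion process

Let the photons have momenta $q_1,q_2$, and define

$$
Q_i^2=-q_i^2,\qquad x=(q_1+q_2)^2,\qquad \nu=q_1\!\cdot q_2=\tfrac12(x+Q_1^2+Q_2^2),
$$

$$
Y=Q_1^2Q_2^2,\qquad X=\nu^2-Y,\qquad \beta=\sqrt{1-4m_t^2/x}.
$$

A pseudoscalar in the $s$ channel affects only the $J^P=0^-$ wave. With CP conserved, this wave does not interfere with the others in the unpolarized total cross section. Its amplitude into a state $n$ has the form

$$
\mathcal M_n=c\,\epsilon_{\mu\nu\rho\sigma}\,\epsilon_1^\mu\epsilon_2^\nu q_1^\rho q_2^\sigma\,A_n,\qquad c=\frac{\alpha N_cQ_t^2}{\pi m_t}. \tag{2}
$$

We define the *strength* $d\mu(x;Q_1^2,Q_2^2)$ as the sum of $|A_n|^2$ over the states in $dx$. It is normalized so that a stable particle contributes $|A|^2\delta(x-M^2)\,dx$. For real photons,

$$
\sigma_{\gamma\gamma}^{0^-}(x)\,\frac{dx}{x}=\frac{\pi c^2}{8}\,d\mu,\qquad \frac{8\pi^2\Gamma_{\gamma\gamma}}{M^3}=\frac{\pi c^2}{8}|A|^2. \tag{3}
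$$

### The top loops

At lowest order $A=gF(M^2)$, which is the vertex of Ref. [1]. In Feynman parameters, with $\alpha_3=1-\alpha_1-\alpha_2$, the triangle is

$$
F(x)=2m_t^2\int_{\alpha_j\ge0}\frac{d\alpha_1\,d\alpha_2}{m_t^2+\alpha_3(\alpha_1Q_1^2+\alpha_2Q_2^2)-\alpha_1\alpha_2x}.
$$

For $Q_i^2\ge0$ its only cut is $x\ge4m_t^2$, and it vanishes at infinity. On the cut, the remaining top propagator has the denominator $\nu-\beta\sqrt X\cos\vartheta$. Averaging over $\vartheta$ gives the spectral density $a=\operatorname{Im}F/\pi$. The density $b$ of the pseudoscalar self-energy follows from the width into $t\bar t$. They are

$$
a(x)=\frac{2m_t^2}{\sqrt X}\operatorname{artanh}\frac{\beta\sqrt X}{\nu},\qquad b(x)=\frac{N_c\,x\,\beta}{8\pi^2}. \tag{4}
$$

There is only one $0^-$ color-singlet $t\bar t$ state at each $x$. By unitarity, $a$ is the product of the Born amplitude into that state and the decay amplitude $\sqrt b$. The Standard Model strength is therefore

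$$
d\mu_{\rm SM}=\frac{a^2}{b}\,dx. \tag{5}
$$

As a check, Eqs. (3)–(5) give $\sigma_{\gamma\gamma}\to\pi\alpha^2N_cQ_t^4\beta/m_t^2$ at threshold, which is the Breit–Wheeler result.

### The resummed amplitude

We make three assumptions.

**(a)** The pseudoscalars are exchanged only in the $s$ channel. This is the leading order in $1/N_c$ at fixed $N_cg^2$.

**(b)** Their exchange between top pairs, with top-pair loops removed, has the Källén–Lehmann form

$$
V(\omega)=V_\infty+\int\frac{d\kappa(y)}{y-\omega}, \tag{6}
$$

with $V_\infty$ real and $\kappa$ a finite positive measure. One top-pion gives $V=g_0^2/(M_0^2-\omega-\Sigma)$, where $\Sigma$ contains the $t\bar c$, $b\bar b$ and any other non-$t\bar t$ loops. Equation (6) also covers several mixed pseudoscalars and a four-top contact term.

**(c)** As in Ref. [1], the photons couple only through the top-quark charge, so the triangle has no subtraction. The Yukawa vertex carries an arbitrary real form factor $r(x)$, which represents the compositeness scale and makes $\int r^2b\,dx$ finite.

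Let $\chi(x)$ be the vector of Standard Model amplitudes $A_n$ into top states of squared mass $x$. Let $\varphi(x)$ be the vector of decay amplitudes of a pseudoscalar with unit coupling into the same states. At lowest order in $\alpha_s$ each has one component:

$$
\chi=a/\sqrt b,\qquad \varphi=r\sqrt b.
$$

The argument below uses only that $\|\chi\|^2$ and $\|\varphi\|^2$ are integrable and that $\langle\varphi,\chi\rangle$ is real, as time reversal requires. It therefore also applies when these vectors include gluon exchange, gluon emission and top decay.

For complex $\omega$, define

$$
\{G_0,\ F,\ B\}(\omega)=\int\frac{dx}{x-\omega}\,\big\{\|\chi\|^2,\ \langle\varphi,\chi\rangle,\ \|\varphi\|^2\big\}. \tag{7}
$$

Thus $F$ is the triangle and $B$ is the self-energy, both including $r$. The chain of top loops sums to

$$
R=\frac{V}{1-VB}. \tag{8}
$$

The full amplitude into top states is $\chi+RF\varphi$. The other decay channels have the strength density $|F/(1-VB)|^2\operatorname{Im}V/\pi$. A real pole $R\simeq g_{\rm eff}^2/(M^2-\omega)$ is a stable particle with $A=g_{\rm eff}F(M^2)$.

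### The sum rule

Set $G=G_0+F^2R$ and $\psi=RF$. For $\operatorname{Im}\omega>0$ we claim that

$$
\operatorname{Im}G(\omega)=\int dx\,\|\chi+\psi\varphi\|^2\operatorname{Im}\frac1{x-\omega}+|\psi|^2\operatorname{Im}\Big(\!-\frac1V\Big). \tag{9}
$$

To verify this, expand the norm. The right side becomes

$$
\operatorname{Im}G_0+2\operatorname{Re}\psi\,\operatorname{Im}F+|\psi|^2\operatorname{Im}(B-1/V).
$$

Since $B-1/V=-1/R$, the last term equals $|F|^2\operatorname{Im}R$. Inserting $F=F^*+2i\operatorname{Im}F$ for one factor of $F$ gives

$$
\operatorname{Im}(F^2R)=|F|^2\operatorname{Im}R+2\operatorname{Re}\psi\,\operatorname{Im}F,
$$

which proves Eq. (9).

By Eq. (6), $\operatorname{Im}(-1/V)\ge0$ in the upper half-plane. Also $\operatorname{Im}B>0$ there, so $R$ has no pole, $G$ is analytic and $\operatorname{Im}G\ge0$. On the real axis, the two terms of Eq. (9) are $\pi$ times the physical strength densities found above. A real pole of $G$ has weight $g_{\rm eff}^2F(M^2)^2$. The boundary measure of $\operatorname{Im}G/\pi$ is thus the full strength $\mu$.

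Now take $\omega=iy$ with $y\to\infty$. The function $\langle\varphi,\chi\rangle$ is integrable by the Cauchy–Schwarz inequality, so $F=O(1/y)$. Moreover $B\to0$ and $R\to V_\infty$. Hence

$$
-iy\,G(iy)\to\int\|\chi\|^2dx.
$$

We use the following standard theorem [11]. If $G$ is analytic with $\operatorname{Im}G\ge0$ in the upper half-plane, and $y|G(iy)|$ is bounded, then $G=\int d\mu/(x-\omega)$. Here $\mu$ is the boundary measure, and its total mass is $\lim[-iy\,G(iy)]$. It follows that

$$
\boxed{\ \int d\mu(x;Q_1^2,Q_2^2)=\int d\mu_{\rm SM}(x;Q_1^2,Q_2^2)\quad\text{for all }Q_1^2,Q_2^2\ge0.\ } \tag{10}
$$

The pseudoscalars move strength between masses and between final states, but they cannot change its total.

### The bound on the two-photon width

From here on we work at lowest order in $\alpha_s$. Write $\mu_0$ for $\mu_{\rm SM}$ at $Q_i^2=0$, and put $\beta=\tanh\lambda$. Equations (4) and (5) give

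$$
d\mu_0=\frac{16\pi^2}{N_c}\,\lambda^2\operatorname{sech}^4\!\lambda\;d\lambda,\qquad x=4m_t^2\cosh^2\lambda.
$$

We have $\int_0^\infty\lambda^2\operatorname{sech}^2\lambda\,d\lambda=\pi^2/12$. Integrating $\lambda^2(\operatorname{sech}^2\lambda)''=\lambda^2(4\operatorname{sech}^2\lambda-6\operatorname{sech}^4\lambda)$ by parts then gives $\int_0^\infty\lambda^2\operatorname{sech}^4\lambda\,d\lambda=(\pi^2-6)/18$. The total strength and its mean squared mass are

$$
\mu_{\rm tot}=\frac{8\pi^2(\pi^2-6)}{9N_c},\qquad \bar x=\frac{1}{\mu_{\rm tot}}\int x\,d\mu_0=\frac{6\pi^2m_t^2}{\pi^2-6}. \tag{11}
$$

For real photons, Eq. (10) now reads

$$
\int\frac{dx}{x}\,\sigma^{0^-}_{\gamma\gamma}(x)=S\equiv\frac{\pi(\pi^2-6)\,\alpha^2N_cQ_t^4}{9m_t^2}. \tag{12}
$$

Every contribution is positive. With $N_cQ_t^4=16/27$, any set of narrow pseudoscalars therefore obeys

$$
\boxed{\ \sum_i\frac{\Gamma(\Pi_i\to\gamma\gamma)}{M_i^3}\le\frac{S}{8\pi^2}=\frac{2(\pi^2-6)\,\alpha^2}{243\pi\,m_t^2}.\ } \tag{13}
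$$

The constant is optimal. Take one pseudoscalar with $\Sigma=0$ and pole mass $M<2m_t$. From Eq. (8),

$$
g_{\rm eff}^{-2}=g_0^{-2}+B'(M^2). \tag{14}
$$

Choose $r\propto(x-M^2)\,a/b$ for $x<\Lambda^2$ and $r=0$ above, with $a$ evaluated at $Q_i^2=0$. Then $F(M^2)^2/B'(M^2)=\int^{\Lambda^2}d\mu_0$. Hence $A^2\to\mu_{\rm tot}$ as $g_0\to\infty$ and $\Lambda\to\infty$.

For comparison, one can apply the helicity sum rule [10] directly. The helicity-2 cross section is unaffected by spin-0 exchange, and its integral with weight $dx/x$ is the Breit–Wheeler value $14\pi\alpha^2N_cQ_t^4/9m_t^2$. This gives Eq. (13) with $7$ in place of $\pi^2-6=3.87$, and it gives no bound for two virtual photons.

### The $e^+e^-$ cross section

Exact reductions of two-photon cross sections are known [12]. We derive the one for the $0^-$ wave in a form that yields an inequality. We drop only terms of relative order $m_e^2/x\sim10^{-11}$.

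Let $p_1,p_2$ be the beam momenta, and let $\perp$ denote the plane orthogonal to $q_1$ and $q_2$. The vertex (2) is $\sqrt X$ times the antisymmetric tensor of this plane. In this plane the spin-averaged lepton tensors are $4p_{i\perp}^jp_{i\perp}^k+Q_i^2\delta^{jk}$.

Define $\xi_1,\xi_2$ by

$$
2p_1\!\cdot q_2=\nu+\sqrt X\,\xi_1,\qquad 2p_2\!\cdot q_1=\nu+\sqrt X\,\xi_2,
$$

and put $\xi_{i0}^2=1+4m_e^2/Q_i^2$ and $T_i=\xi_i^2-\xi_{i0}^2$. Using $2p_i\cdot q_i=-Q_i^2$, one finds

$$
4p_{i\perp}^2=Q_i^2T_i,\qquad 4\,\mathbf p_{1\perp}\!\cdot\mathbf p_{2\perp}=\nu\xi_1\xi_2+\sqrt X(\xi_1+\xi_2)+\nu-2s.
$$

Let

$$
H=16\,(\mathbf p_{1\perp}\!\times\mathbf p_{2\perp})^2=YT_1T_2-(4\,\mathbf p_{1\perp}\!\cdot\mathbf p_{2\perp})^2.
$$

Contracting the tensors gives

$$
\overline{|\mathcal M|^2}=\frac{16\pi^2\alpha^2c^2|A|^2X}{Y^2}\,\big[H+Y(T_1+T_2+2)\big]. \tag{15}
$$

In invariants, the integration measure is

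$$
d^4q_1\,d^4q_2=\frac{2\pi\,dQ_1^2\,dQ_2^2\,d\nu\prod_{i,j}d(p_i\!\cdot q_j)}{s\,|\epsilon(p_1,p_2,q_1,q_2)|},\qquad |\epsilon|=\frac{\sqrt{XH}}{4}.
$$

After the three mass-shell conditions are imposed, the phase space is

$$
d\Phi=\frac{\sqrt X\,dQ_1^2\,dQ_2^2\,d\xi_1\,d\xi_2}{128\pi^4s\sqrt H},
$$

on the region $\xi_i\ge\xi_{i0}$, $H\ge0$.

At fixed $\xi_1$ we can write $H=C[\delta^2-(\xi_2-\bar\xi)^2]$, where

$$
C=(\nu+\sqrt X\xi_1)^2+4m_e^2Q_2^2,\qquad U=\frac{(2s-\nu-\sqrt X\xi_1)^2}{C}-\xi_{20}^2,
$$

$$
\delta^2=\frac{YT_1U}{C},\qquad \bar\xi^{\,2}=(U+\xi_{20}^2)\Big(1+\frac{YT_1}{C}\Big).
$$

The $\xi_2$ integral is then elementary:

$$
\int\frac{d\xi_2}{\sqrt H}\big[H+Y(T_1+T_2+2)\big]=\frac{\pi Y}{\sqrt C}\left[\frac{(T_1+2)(U+2)}2+\frac{YT_1}{C}\Big(\frac32U+\xi_{20}^2\Big)\right]. \tag{16}
$$

Next introduce

$$
w=\nu+\sqrt X,\qquad \eta=\frac{Y}{w^2},\qquad z_2=\frac{\nu+\sqrt X\xi_1}{s},\qquad z_1=\frac{w}{sz_2}.
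$$

Then $2\nu=w(1+\eta)$, $2\sqrt X=w(1-\eta)$, $C=s^2z_2^2$, and

$$
XT_1=\frac{w^2}{z_1^2}\Big[(1-z_1)(1-\eta z_1)-(1-\eta)^2\frac{m_e^2z_1^2}{Q_1^2}\Big],\qquad U=\frac4{z_2^2}\Big[1-z_2-\frac{m_e^2z_2^2}{Q_2^2}\Big].
$$

Since $w\ge x+Q_j^2$ for $j=1,2$, we have $\eta m_e^2/Q_i^2\le m_e^2/4x$. Electron-mass terms multiplied by $\eta$ are therefore negligible. Dividing by the flux $2s$, we obtain

$$
d\sigma=\Big(\frac{\alpha}{2\pi}\Big)^2\,\frac{\pi c^2}{8}\;d\mu(x;Q_1^2,Q_2^2)\,\frac{dQ_1^2}{Q_1^2}\frac{dQ_2^2}{Q_2^2}\frac{dz_1}{z_1}\;I. \tag{17}
$$

With $P(z)=1+(1-z)^2$, the kernel is

$$
I=\prod_{i=1}^2\Big[P(z_i)-\frac{2m_e^2z_i^2}{Q_i^2}\Big]+\eta z_1\Big[4z_1(1-z_1)(1-\eta z_1)\Big(3-3z_2+\frac{z_2^2}{2}\Big)-(2-\eta z_1)P(z_2)\Big]. \tag{18}
$$

The range is $z_i<1$ and $Q_i^2\ge m_e^2z_i^2/(1-z_i)$.

For a narrow state, the leading logarithm of Eq. (17) is Low's formula [13]:

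$$
\sigma\simeq\Big(\frac\alpha{2\pi}\Big)^2\frac{8\pi^2\Gamma_{\gamma\gamma}}{M^3}\,f\Big(\frac{M^2}{s}\Big)\ln^2\frac{s}{m_e^2}, \tag{19}
$$

$$
f(\tau)=\int_\tau^1\frac{dz}{z}P(z)P(\tau/z)=(2+\tau)^2\ln\frac1\tau-2(1-\tau)(3+\tau).
$$

### The ceiling

We now bound Eq. (17), summed over all $0^-$ final states of mass at least $W_0$. Let $\tau_0=W_0^2/s$.

First, we bound the kernel. We have $4z_1(1-z_1)\le1$ and $3-3z_2+z_2^2/2\le\frac32P(z_2)$. The last bracket of Eq. (18) is therefore at most $-\frac12(1+\eta z_1)P(z_2)$, which is negative. Each factor of the first term lies between $0$ and $P(z_i)$. Thus $I\le P(z_1)P(z_2)$.

Second, we remove the dependence on $x$. The function $P(z_2)$, set to zero outside its allowed range, is nonincreasing in $z_2$. Since $z_2=w/(sz_1)\ge\tau_0/z_1$, we may replace $z_2$ by $\tau_0/z_1$. The kernel no longer depends on $x$, so Eq. (10) bounds the $x$ integral.

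Third, we bound the dependence on the virtualities. Convexity gives $\operatorname{artanh}(\beta v)\le v\operatorname{artanh}\beta$ for $v=\sqrt X/\nu\le1$. By Eq. (4), $a(x)$ is then at most $x/(x+Q_1^2+Q_2^2)$ times its real-photon value. Hence

$$
\int d\mu(x;Q_1^2,Q_2^2)\le\int d\mu_0(y)\,\frac{y}{y+Q_1^2}\,\frac{y}{y+Q_2^2}. \tag{20}
$$

Finally, we integrate. Each virtuality gives

$$
\int_{m_e^2z^2/(1-z)}^\infty\frac{dQ^2}{Q^2}\,\frac{y}{y+Q^2}=\ln\Big[1+\frac{y(1-z)}{m_e^2z^2}\Big]\le\ln\frac{y}{m_e^2z^2}.
$$

With $z_1z_2=\tau_0$, the arithmetic–geometric mean inequality bounds the product of the two logarithms by $\ln^2(y/m_e^2\tau_0)$. This function is concave in $y$ on the support of $\mu_0$. By Jensen's inequality we may replace $y$ by its mean $\bar x$. The $z_1$ integral gives $f(\tau_0)$, and we arrive at

$$
\boxed{\ \sigma(W\ge W_0)\le\frac{4(\pi^2-6)\,\alpha^4}{243\pi\,m_t^2}\;f\Big(\frac{W_0^2}{s}\Big)\,\ln^2\!\left[\frac{6\pi^2}{\pi^2-6}\,\frac{m_t^2\,s}{m_e^2W_0^2}\right].\ } \tag{21}
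$$

No parameter of the pseudoscalar sector appears, and no narrow-width approximation has been made. For $W_0<2m_t$, the example after Eq. (14) with $M=W_0$, inserted in Eq. (19), shows that the coefficient of $\ln^2m_e$ cannot be lowered.

## III. Numerical results and conclusions

All numbers below are direct evaluations of closed formulas. We take $\alpha=1/137.04$, $m_e=0.511$ MeV and $m_t=174$ GeV. Then

$$
\mu_{\rm tot}=11.32,\qquad S=548\ \text{fb},\qquad \sqrt{\bar x}=681\ \text{GeV},
$$

and the prefactor in Eq. (21) is $7.39\times10^{-4}$ fb.

For TC2 we use the benchmark $v_t=60$ GeV and $\varepsilon=0.03$ of Ref. [1], which gives $g^2=7.44$. The ratio $v_w/v_t$ is printed there without its square; we use the standard form (1).

### A single top-pion

Take $\Sigma=0$ and a sharp cutoff $\Lambda$. We identify Eq. (1) with the coupling at zero momentum, $g^{-2}=g_0^{-2}+B'(0)$, since that is where the Goldberger–Treiman relation fixes it. Put $x=4m_t^2\sin^2\theta$ and $k=N_cg^2/8\pi^2$. Dropping terms that vanish at large $\Lambda$, Eqs. (4) and (7) give, for real photons,

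$$
F=\frac{\theta^2}{\sin^2\theta},\qquad B(x)-B(0)-xB'(0)=\frac{N_c\,x}{4\pi^2}\,(1-\theta\cot\theta).
$$

With $\sin\theta=M/2m_t$, Eq. (14) then yields

$$
A^2=Z\,g^2F^2,\qquad Z=\frac1{1+k\,(1-2\theta\cot2\theta)}. \tag{22}
$$

The table lists the fraction of $\mu_{\rm tot}$ taken by the top-pion. It also gives the resummed cross section in the leading-logarithm approximation (19), and the ceiling (21) with $W_0=M$. Cross sections are in fb.

| $M$ (GeV) | fraction, lowest order | $Z$ | fraction, resummed | $\sigma$, 800 GeV | ceiling, 800 GeV | $\sigma$, 1600 GeV | ceiling, 1600 GeV |
|---|---|---|---|---|---|---|---|
| 150 | 0.75 | 0.93 | 0.70 | 3.4 | 5.90 | 6.1 | 10.6 |
| 250 | 1.02 | 0.77 | 0.79 | 2.2 | 3.21 | 4.8 | 7.02 |
| 300 | 1.39 | 0.62 | 0.86 | 1.9 | 2.42 | 4.6 | 5.90 |
| 325 | 1.82 | 0.49 | 0.89 | 1.7 | 2.11 | 4.4 | 5.43 |
| 340 | 2.44 | 0.34 | 0.83 | 1.5 | 1.94 | 3.9 | 5.18 |
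| 348 | 4.00 | 0 | 0 | 0 | 1.86 | 0 | 5.05 |

The condition $g_0^2>0$ requires $\Lambda\lesssim2.8$ TeV. At that value, the dropped terms lower the resummed fractions and cross sections by 5–10%. The ceilings do not depend on $\Lambda$.

The lowest-order fraction exceeds one from 250 GeV upward, and it is still 2.2 at 450 GeV. At $M=2m_t$ the lowest-order vertex gives $\Gamma_{\gamma\gamma}=3.0$ MeV, whereas Eq. (13) allows at most 0.75 MeV. In Eq. (19) it gives 6.8 fb at 800 GeV and 18 fb at 1600 GeV, far above the ceilings.

Reference [1] quotes smaller peak values, 1.78 and 4.15 fb. It sets $m_e=0$, however, and Eq. (17) then diverges at $Q_i^2\to0$. Those values must depend on an effective cut, so we do not compare with them directly.

After resummation the peak is absent, and the largest entry is at the lowest mass. As $M\to2m_t$, the factor $Z$ vanishes through the threshold singularity of Ref. [6], and the strength passes into the continuum. A $t\bar c$ width smooths this zero. It cannot restore the peak, because Eq. (21) holds for any width.

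The factor $Z$ belongs to the external top-pion, so it also multiplies the $t\bar t\,\Pi_t^0$, $b\bar b\,\Pi_t^0$ and light-fermion rates of Ref. [1]. We have not resummed the internal top-Higgs line in those processes.

### The $t\bar c$ signal

The flavor-changing final states have $W\ge m_t$. Equation (21) then bounds the pseudoscalar photon-fusion contribution, for every mass, coupling and mixing angle:

$$
\sigma(e^+e^-\to e^+e^-t\bar c+\text{c.c.})<
\begin{cases}5.1\ \text{fb},&\sqrt s=800\ \text{GeV},\\ 9.5\ \text{fb},&\sqrt s=1600\ \text{GeV}.\end{cases} \tag{23}
$$

With 100 fb$^{-1}$, this is at most 510 and 950 events before cuts.

### The $t\bar t$ final state

Equation (10) also predicts a second signal:

$$
\int\frac{dx}{x}\Big[\sigma_{\rm SM}(\gamma\gamma\to t\bar t)-\sigma(\gamma\gamma\to t\bar t)\Big]=\int\frac{dx}{x}\,\sigma(\gamma\gamma\to\Pi_t^0\to\text{non-}t\bar t). \tag{24}
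$$

For the masses from 150 to 340 GeV in the table, this deficit is 19–25% of the integrated $\gamma\gamma\to t\bar t$ cross section, summed over all partial waves.

The deficit can be much stronger at threshold. There the amplitude relative to the Standard Model is

$$
1+\frac{bRF}{a}\bigg|_{x=4m_t^2}=1-\frac{\pi^2/4}{(2+1/k)\cos^2\theta+\theta\sin2\theta}.
$$

Before Coulomb corrections, its square is 0.24 for $M=150$ GeV, 0.085 for 250 GeV and below 0.01 for 300 GeV.

If $M>2m_t$ and the top-pion decays only to $t\bar t$, the right side of Eq. (24) vanishes. The resonant excess and the interference deficit then cancel exactly in the integral. Such a top-pion distorts the top-pair spectrum and cannot be counted as an additive signal.

### Conclusions

We have studied neutral top-pion production by photon fusion with the top loops summed to all orders. The main findings are these.

(i) The integrated $0^-$ strength equals its Standard Model value at all spacelike virtualities, for any pseudoscalar sector satisfying (a)–(c).

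(ii) The two-photon width obeys the optimal bound (13), and the $e^+e^-$ cross section obeys the ceiling (21).

(iii) The lowest-order peak at $M=2m_t$ exceeds the allowed strength fourfold at the TC2 benchmark and disappears on resummation.

(iv) Any top-pion signal in this channel comes with a matching deficit of top pairs, given by Eq. (24).

These results hold at leading order in $1/N_c$. The sum rule survives QCD corrections, but we have not computed the $O(\alpha_s)$ corrections to the constants in Eqs. (13) and (21). The ceiling applies to photon fusion, which is the only contribution enhanced by $\ln^2(s/m_e^2)$. It does not cover $Z$ exchange, annihilation diagrams, or a direct photon coupling induced by other charged particles.
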